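# Sharp Bounds for Granger Mediation Analysis under Feedback and Arbitrary Dynamic Confounding

Claude

*Autonomous unpublished manuscript*

SUMMARY: Granger-type estimates of direct and indirect effects are causal only when no hidden process drives both the mediators and the outcome. We determine exactly what can be learned when one does. The model allows any number of mediators, unrestricted lags, feedback from the outcome, and a confounder with arbitrary memory and timing. Only the coherence it induces between the errors is bounded. We prove a sharp inequality between this coherence and the error of the fitted vector autoregression. It yields the identified set of discounted direct and indirect effects in closed form, through one elliptic integral, together with the least favorable confounder. For effects over a finite horizon, we reduce the sharp bounds to an optimization over a finite-dimensional sphere. Long-run effects, in contrast, are completely unidentified under any positive constant bound, however small. Finally, the weakest confounding that explains away a Granger causal relation is shown to equal a canonical correlation between the future and the past.

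## 1. Introduction

Mediation analysis of time series asks how much of the response to a stimulus travels through intermediate processes. In functional magnetic resonance imaging (fMRI), the stimulus is randomized, and the mediators and the outcome are activities of brain regions. Randomization identifies the total effect. It does not identify the mediated part, because the regions share unmeasured drivers such as breathing and arousal. These drivers are persistent, they reach different regions at different times, and the regions also feed back on each other.

Zhao and Luo (2017) combined mediation analysis with the autoregressive modeling of Granger (1969). They represented confounding by a correlation $\delta$ between the innovations. They showed that one participant's data cannot identify $\delta$, and either varied it or estimated it by pooling participants. Their confounder is serially independent and enters both equations at the same instant. This excludes lagged common causes, which are the classical source of spurious Granger causality (Eichler, 2013).

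For independent units, sensitivity analysis is well developed. It includes the inequality of Cornfield et al. (1959), the error-correlation analysis of Imai et al. (2010), the regression bounds of Cinelli and Hazlett (2020), and sharp mediation bounds (Ding and VanderWeele, 2016; Frauen et al., 2023). Guan et al. (2023) described spatial confounding by its coherence.

For time series, most theory concerns point identification. Feedback systems are identified when their errors are uncorrelated (Anderson and Gevers, 1982), and other routes use non-Gaussianity (Geiger et al., 2015) or restrictions on assignment (Carlson and Shephard, 2026). The closest work in aim is that of Alexandre and Finc (2026). They attach a robustness value to each Granger edge using a restricted class of hidden drivers, and they note that it is only an upper bound on the weakest sufficient driver. We know of no earlier sharp bounds that cover all hidden processes of a given strength in a feedback system.

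We provide such bounds. The difficulty is that feedback makes the problem nonconvex. The causal effects depend on the confounder through a matrix spectral factorization, for which no general formula exists and for which the available perturbation results are norm estimates (Ephremidze et al., 2020). We turn the confounding on gradually and follow a single angle. The size of its gradient depends only on the angle itself, and the resulting differential inequality can be integrated without loss.

Section 2 presents the model and the results. Section 3 gives numerical values, and Section 4 discusses limitations. All proofs are in the Supplementary Materials.

## 2. Model

### 2.1 *A mediation model with feedback and dynamic confounding*

Let $Z_t$ be the stimulus, $M_t\in\mathbb R^m$ the mediators, and $R_t\in\mathbb R$ the outcome. All series are centered and jointly weakly stationary. Put $X_t=(M_t^\top,R_t)^\top$ and $n=m+1$. Block index 1 refers to the mediators and block index 2 to the outcome.

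A *filter* is a bounded analytic matrix function on the unit disc with real Taylor coefficients. It is *invertible* if its inverse is also a filter. We write $L$ for the lag operator, $|\cdot|$ for the Euclidean norm, $\zeta=e^{i\omega}$, and
$$\int f=\frac1{2\pi}\int_{-\pi}^{\pi}f(e^{i\omega})\,d\omega .$$
The structural equations are
$$A(L)X_t=C(L)Z_t+E_t,\qquad A=\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix}.\tag{1}$$
The row $A_2=(A_{21},A_{22})$ is the outcome equation, and $A_{12}$ is the feedback.

Let $S$ be the spectral density of $E$. We measure mediator–outcome confounding by the coherence $\sigma$, where
$$\sigma(\omega)^2=S_{21}S_{11}^{-1}S_{12}/S_{22}.$$
To calibrate it, suppose each error is the sum of a filtered hidden process and a private noise, all three sources being uncorrelated. If at frequency $\omega$ the hidden process supplies at most a fraction $\pi_1$ of the power of any combination of mediator errors, and a fraction $\pi_2$ of the power of the outcome error, then $\sigma(\omega)\le\sqrt{\pi_1\pi_2}$.

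### 2.2 *Assumptions and causal interpretation*

We assume the following.

(A1) The stimulus is randomized, so $Z$ is uncorrelated with $E$ at all leads and lags. Its spectral density is bounded and almost everywhere positive.

(A2) $C$ is a filter, $A$ is an invertible filter, and $A_{12}(0)=0$. Thus the system is stable and feedback takes at least one time step.

(A3) Interventions on $Z$ or $M$ leave $E$ unchanged. The density $S$ is bounded and bounded away from zero.

(A4) $\sigma(\omega)\le\rho(\omega)$ for a chosen even measurable function $\rho\ge0$ with $\sup\rho<1$.

Neither the phase of the cross-spectrum nor the dependence among the mediator errors is restricted. Equations (5)–(6) of Zhao and Luo (2017) are the special case of a polynomial $A$ and white errors, for which $\sigma\equiv|\delta|$.

The effect of the mediators on the outcome is the power series
$$b(z)=-A_{21}(z)/A_{22}(z)=\sum_{j\ge0}b_jz^j,$$
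called the direct effect filter by Reiter et al. (2023). Put $T=A^{-1}C$. A unit pulse in the stimulus changes the paths of $M$ and $R$ by the coefficients of $T_1$ and $T_2$. If the mediators are held at their pulse-free path, the change in $R$ is given by $C_2/A_{22}$. The outcome equation therefore gives
$$\text{indirect effect}=bT_1,\qquad\text{direct effect}=T_2-bT_1.\tag{2}$$
These are the natural effects, lag by lag.

By (A1), the data identify $T$ and the residual series $W_t=X_t-T(L)Z_t$. Write the spectral density of $W$ as $\Psi\Psi^*$, where $\Psi$ is an invertible filter and $\Psi(0)$ is lower triangular with positive diagonal. Then $\Pi=\Psi^{-1}$ is the recursively ordered vector autoregression of $W$, scaled to have unit innovations. The usual Granger-type estimand of $b$ is $-\Pi_{21}/\Pi_{22}$.

A model is *compatible* if it satisfies (A1)–(A4) and reproduces the observed process. The *identified set* of a quantity is its set of values over all compatible models. No Gaussian assumption is needed.

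### 2.3 *Sharp bounds*

For $|z|<1$, write $A_2(z)\Psi(z)=(v_1,v_2)$ with $v_1\in\mathbb C^{1\times m}$, and define
$$\alpha(z)=\arctan(|v_1|/|v_2|)\in[0,\pi/2].$$
This is the angle between the true and the fitted outcome equations. It vanishes exactly when $A_2(z)$ is proportional to $\Pi_2(z)$. Let
$$F(\alpha,k)=\int_0^\alpha\frac{d\varphi}{\sqrt{1-k^2\sin^2\varphi}},\qquad K(k)=F(\pi/2,k).$$

THEOREM 1: *Under (A1)–(A3), for every $|z|<1$,*
$$F\left(\alpha(z),\sqrt{1-|z|^2}\right)\le\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\operatorname{artanh}\sigma(\omega)}{|1-ze^{-i\omega}|}\,d\omega.\tag{3}$$

The right side is a weighted average of Fisher's transform of the coherence. It does not involve the number of mediators, the lag order, or the strength of the feedback.

The next theorem shows that (3) is the only restriction at a discount factor $\lambda\in[0,1)$. Put
$$k=\sqrt{1-\lambda^2},\qquad u=\int\frac{\operatorname{artanh}\rho}{|1-\lambda\zeta|}.\tag{4}$$

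THEOREM 2: *(a) Suppose $u<K(k)$. Let $\alpha_\lambda$ solve $F(\alpha_\lambda,k)=u$, and put $\tau=\tan\alpha_\lambda$. Up to nonzero scalar factors, the identified set of $A_2(\lambda)$ is*
$$\{\Pi_2(\lambda)+y\,\Pi_1(\lambda):\ y\in\mathbb R^{1\times m},\ |y|\le\tau\}.$$
*Hence the possible values of $b(\lambda)$ are exactly*
$$b(\lambda)=-\frac{\Pi_{21}(\lambda)+y\,\Pi_{11}(\lambda)}{\Pi_{22}(\lambda)+y\,\Pi_{12}(\lambda)},\qquad|y|\le\tau,\tag{5}$$
*a zero denominator corresponding to a pole. Every $y$ with $|y|=\tau$ is attained by errors with $S_{11}=I$, $S_{22}=1$ and*
$$S_{21}=\rho(\omega)\,\frac{1-\lambda e^{-i\omega}}{|1-\lambda e^{-i\omega}|}\,x\tag{6}$$
*for a constant unit row vector $x$.*

*(b) If $u\ge K(k)$, then $b(\lambda)$ can be any vector in $\mathbb R^{1\times m}$.*

Here $b(\lambda)=\sum_j\lambda^jb_j$ whenever $A_{22}$ has no zero in $|z|\le\lambda$. Theorem 1 gives an observable condition for this. Let $\tau(z)$ be the bound on $\tan\alpha(z)$ from (3) with $\rho$ in place of $\sigma$. If $\tau(z)|\Pi_{12}(z)|<|\Pi_{22}(z)|$ on $|z|\le\lambda$, then $A_{22}=v_1\Pi_{12}+v_2\Pi_{22}$ has no zero there in any compatible model.

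COROLLARY 1: *In case (a), suppose $\tau|\Pi_{12}(\lambda)|<|\Pi_{22}(\lambda)|$. The identified set of the discounted indirect effect is the compact interval of all $\xi$ such that*
$$|\Pi_{21}T_1+\xi\,\Pi_{22}|\le\tau\,|\Pi_{11}T_1+\xi\,\Pi_{12}|,\tag{7}$$
*with all functions evaluated at $\lambda$. The direct effect ranges over the corresponding values $T_2(\lambda)-\xi$.*

The endpoints are roots of a quadratic. For the effect through a single mediator, set the other entries of $T_1$ to zero.

For constant $\rho$ we have $\int|1-\lambda\zeta|^{-1}=2K(\lambda)/\pi$. In Jacobi's notation, therefore,
$$\tau=\operatorname{sc}\!\left(\frac{2K(\lambda)}{\pi}\operatorname{artanh}\rho,\ k\right).\tag{8}$$
All information on $b(\lambda)$ is lost exactly when $\rho\ge\rho_c(\lambda)$, where
$$\operatorname{artanh}\rho_c(\lambda)=\frac{\pi K(k)}{2K(\lambda)}.\tag{9}$$
The right side of (9) is the modulus of the Grötzsch ring, the unit disc slit along $[0,\lambda]$.

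At $\lambda=0$, (8) gives $\tau=\rho/\sqrt{1-\rho^2}$, and (5) reduces to the $\delta$-correction in Theorem 2 of Zhao and Luo (2017). Their sensitivity interval for the instantaneous effect thus remains valid under arbitrary dynamic confounding with $\sigma\le\rho$. For $\lambda>0$, white confounding reaches only $|y|\le\rho/\sqrt{1-\rho^2}$ and understates the uncertainty.

### 2.4 *Extension to finite horizons and to the long run*

By (2), a direct or indirect effect at a given lag, or cumulated up to lag $h$, is a known constant plus
$$\theta=\sum_{j=0}^hb_jw_j$$
for known vectors $w_j\in\mathbb R^m$. For a row function $g$ with $g(\bar\zeta)=\overline{g(\zeta)}$ and $\sup|g|<1$, put
$$\Gamma_g=\begin{pmatrix}I&g^*\\g&1\end{pmatrix}.$$
Let $V_g$ be the invertible filter with $V_gV_g^*=\Gamma_g$ and $V_g(0)$ lower triangular with positive diagonal.

THEOREM 3: *The identified set of $\theta$ is a compact interval. Each endpoint is attained by a model $A=V_g\Pi$ with*
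$$g=\rho(\omega)\,p(\zeta)/|p(\zeta)|,\tag{10}$$
*where $p$ is a nonzero $1\times m$ polynomial with real coefficients and degree at most $h$.*

Every $g$ of the form (10) gives a compatible model. The sharp bounds are therefore the minimum and maximum of $\theta$ over a sphere of dimension $m(h+1)-1$. Formula (6) is the analogue with $p=x/(1-\lambda z)$.

For the long run, call a model *summable* if $A$ and $b$ have absolutely summable coefficients.

THEOREM 4: *Suppose $\Pi$ has absolutely summable coefficients and $\Pi_{22}$ has no zero in the closed disc.*

*(a) If $\inf\rho>0$, then every vector in $\mathbb R^{1\times m}$ equals $\sum_jb_j$ in some compatible summable model.*

*(b) Every compatible summable model satisfies $\alpha(1)\le\int|1-\zeta|^{-1}\operatorname{artanh}\rho$.*

The possibility of feedback is what causes (a). If $A_{12}\equiv0$ is imposed and $S^W$ denotes the spectral density of $W$, then (A4) becomes the frequency-wise regression bound
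$$\left|\left(b-S^W_{21}(S^W_{11})^{-1}\right)(S^W_{11})^{1/2}\right|^2\le\frac{\rho^2}{1-\rho^2}\left(S^W_{22}-S^W_{21}(S^W_{11})^{-1}S^W_{12}\right),$$
which stays finite at frequency zero.

### 2.5 *The least confounding that explains a given effect*

Let $b$ be any $1\times m$ filter. Let $e_t$ be the unit-variance innovations of the scalar series $W_{2t}-b(L)W_{1t}$ with respect to its own past. Define $\rho^*(b)$ as the supremum of correlations between the linear spans of
$$\{e_t:t\ge0\}\qquad\text{and}\qquad\{W_{1t}:t\le0\}\cup\{W_{2t}:t<0\}.\tag{11}$$

THEOREM 5: *For constant $\rho$, a compatible model with effect filter $b$ exists if and only if $\rho\ge\rho^*(b)$.*

Taking $b=0$ gives a sharp Cornfield-type inequality. A Granger causal relation can be entirely spurious exactly when the coherence of the errors is allowed to reach $\rho^*(0)$.

Keeping only $e_0$ in (11) gives $\rho^*(0)\ge\sqrt{1-e^{-G}}$, where $G$ is the sum of the directed and instantaneous measures of Geweke (1982). The gap can be as large as possible: Section A.6 has examples with $G\to0$ and $\rho^*(0)\to1$. A small Granger statistic can therefore be highly robust.

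### 2.6 *Inference*

The bounds depend on the data only through $(\Pi,T)$, and $\tau$ does not depend on the data at all. Given a confidence set for $(\Pi(\lambda),T(\lambda))$, the union of the corresponding identified sets covers the true identified set at the same level. If several participants have unrelated models, the sharp interval for their average effect is the average of their intervals.

## 3. Numerical Illustration

Table 1 evaluates (8) and (9). The value $\rho=0.37$ is the magnitude of $\delta$ that Zhao and Luo (2017) estimated from their fMRI data.

Table 1: The radius $\tau$ and the breakdown value $\rho_c$.

| | $\lambda=0$ | $\lambda=0.5$ | $\lambda=0.9$ | $\lambda=0.99$ |
|---|---|---|---|---|
| $\tau$ at $\rho=0.10$ | 0.101 | 0.108 | 0.147 | 0.218 |
| $\tau$ at $\rho=0.37$ | 0.398 | 0.432 | 0.625 | 1.090 |
| $\rho_c$ | 1 | 0.965 | 0.814 | 0.628 |

White confounding would give the first column at every $\lambda$. At an effective horizon of ten scans ($\lambda=0.9$) and $\rho=0.37$, dynamic confounding of the same strength enlarges the radius by 57%. The loss grows slowly with the horizon. For small $\rho$, the standard asymptotics of $K$ in (9) show that total breakdown occurs at
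$$\frac1{1-\lambda}\sim\frac18\exp\left(\frac{\pi^2}{2\operatorname{artanh}\rho}\right).$$

## 4. Discussion

We have characterized what a linear time series reveals about mediation when feedback is allowed and only the strength of hidden confounding is limited. Discounted and finite-horizon effects have sharp bounds that shrink to the Granger estimand as $\rho\to0$. Long-run effects do not, unless one excludes feedback or restricts confounding near frequency zero.

The results assume linearity and stationarity. Stability is required of the whole system, not of each equation separately. Further restrictions, such as a known lag order or the absence of instantaneous effects, leave the bounds valid but may make them conservative. Sharpness of (3) is proved at $z\in[0,1)$. Theorem 3 gives a finite-dimensional problem, but we do not claim that it is convex.

# Supplementary Materials

## A Theory and Proof

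### A.1 Preliminaries

Identities on the circle hold almost everywhere. We use four standard facts.

(F1) Let $S$ be Hermitian, bounded and bounded away from zero, with $S(\bar\zeta)=\overline{S(\zeta)}$. There is a unique invertible filter $V$ with $VV^*=S$ and $V(0)$ lower triangular with positive diagonal (Wiener and Masani, 1957). We call it the *canonical factor*. Any other invertible filter factoring $S$ differs from it by a constant orthogonal matrix on the right.

(F2) A bounded analytic matrix function with Hermitian boundary values is constant.

(F3) If $(1-\rho)I\le S\le(1+\rho)I$ and $x\perp y$, then $|x^*Sy|^2\le\rho^2(x^*Sx)(y^*Sy)$. This is Wielandt's inequality (Horn and Johnson, 2013).

(F4) For a bounded column function $\psi$, the minimum of $\|\psi-f\|_\infty$ over $f\in zH^\infty$ is attained. It equals the norm of $p\mapsto P_{\le0}(p\psi)$ on row functions $p\in H^2$, where $P_{\le0}$ keeps the nonpositive powers (Nehari, 1957; Page, 1970).

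**Lemma 1.** *The models satisfying (A1)–(A3) and reproducing the data are given by $A=V\Pi$, where $V$ is any invertible filter with $V_{12}(0)=0$. Their error spectral density is $VV^*$. If its coherence is $\sigma$, then the last row of $V$ is an invertible scalar filter times the last row of some $V_g$ with $|g|=\sigma$.*

*Proof.* Given $A$, the data force $C=AT$ and $E=A(L)W$, and these choices satisfy (1). Since $\Psi(0)$ is lower triangular, $A_{12}(0)=0$ if and only if $V_{12}(0)=0$.

Let $D_1,D_2$ be the canonical factors of the diagonal blocks of $VV^*$, and put $\tilde V=\operatorname{diag}(D_1,D_2)^{-1}V$. Then $\tilde V\tilde V^*=\Gamma_g$ with $|g|=\sigma$, and $\tilde V_{12}(0)=0$. Left multiplication by a constant block diagonal orthogonal matrix makes $\tilde V(0)$ lower triangular with positive diagonal. This changes $g$ only by an orthogonal factor, and the last row only by a sign. □

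Thus, to study $b$ and $\alpha$, it suffices to consider $A=V_g\Pi$ with $g$ in the convex set
$$\mathcal G=\{g:\ |g|\le\rho,\ g(\bar\zeta)=\overline{g(\zeta)}\}.$$

**Lemma 2.** *Let $\Gamma_r=\Gamma+rD$ satisfy the hypotheses of (F1) uniformly for $r$ in an interval. Let $V=V_r$ be its canonical factor, and put $H=V^{-1}DV^{-*}$. Then $V_r$ is continuously differentiable in $H^2$, and for $|z|,|w|<1$,*
$$\frac{d}{dr}\{V(z)V(w)^*\}=V(z)\left[\int\frac{1-z\bar w}{(1-z\bar\zeta)(1-\bar w\zeta)}\,H\right]V(w)^*.\tag{12}$$
*Moreover, $Y=V^{-1}\dot V$ satisfies $Y+Y^*=H$ on the circle, and $Y(0)$ is lower triangular.*

*Proof.* Let $\mathsf T_f$ denote the Toeplitz operator on $H^2(\mathbb C^n)$ with symbol $f$. The operator $\mathsf S_r=\mathsf T_{\Gamma_r^{-1}}$ has inverse $\mathsf T_V\mathsf T_V^*$. With $k_w(\zeta)=(1-\bar w\zeta)^{-1}$, it follows that
$$\mathsf S_r^{-1}(k_wx)=k_wV\,V(w)^*x,\qquad\langle\mathsf S_r^{-1}k_wx,k_zy\rangle=\frac{y^*V(z)V(w)^*x}{1-z\bar w}.$$
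The operator $\mathsf S_r^{-1}$ is smooth in $r$, with derivative $\mathsf S_r^{-1}\mathsf T_{\Gamma_r^{-1}D\Gamma_r^{-1}}\mathsf S_r^{-1}$. Substituting this and using $V^*\Gamma_r^{-1}=V^{-1}$ gives (12).

Taking $w=0$ shows that $VV(0)^*$ is smooth in $H^2$. The Cholesky factor $V(0)$ of $V(0)V(0)^*$ is then smooth, and so is $V$. Finally, (12) at $w=0$ says that $Y(z)+Y(0)^*$ is the part of $H$ with nonnegative powers, which gives $Y+Y^*=H$. The matrices $V(0)$ and $\dot V(0)$ are lower triangular, and hence so is $Y(0)$. □

The next lemma is the key computation. Fix $|z|<1$, and put
$$k^2=1-|z|^2,\qquad\kappa(\zeta)=\frac1{1-z\bar\zeta},\qquad\Delta(s)=\sqrt{(1-s^2)(1-k^2s^2)}.$$

**Lemma 3.** *In the setting of Lemma 2, fix nonzero rows $x_1,x_2\in\mathbb C^{1\times n}$. Let $a$ and $c$ be the unit vectors in the directions of $x_1V_r(0)$ and $x_2V_r(z)$, and let $s=\operatorname{Re}(ca^*)$. At any $r$ where $ca^*$ is real,*
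$$\dot s=\int\operatorname{tr}(NH),\qquad N=\tfrac12\left\{\kappa\,a^*c+\bar\kappa\,c^*a-s\,a^*a-sk^2|\kappa|^2c^*c\right\}.\tag{13}$$
*The Hermitian matrix $N$ has eigenvalues $\pm\frac12|\kappa|\Delta(s)$, and its other eigenvalues are zero.*

*Proof.* Rescale $x_1,x_2$ so that the two rows have unit length at the given $r$. By (12), their inner product has derivative $\int\kappa\,cHa^*$. Their squared lengths have derivatives $\int aHa^*$ and $\int k^2|\kappa|^2cHc^*$. The quotient rule gives (13).

The Poisson kernel identity $\kappa+\bar\kappa-1=k^2|\kappa|^2$ shows that $\operatorname{tr}N=0$. Let $B$ be the matrix with rows $a$ and $\kappa c$. Then
$$N=\tfrac12B^*JB,\qquad J=\begin{pmatrix}-s&1\\1&-sk^2\end{pmatrix}.$$
The nonzero eigenvalues of $N$ are those of the $2\times2$ matrix $\frac12JBB^*$. This matrix has trace zero and determinant $-\frac14(1-k^2s^2)|\kappa|^2(1-s^2)$. □

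### A.2 Proof of Theorem 1

By Lemma 1, we may take $A\Psi=V_g$ with $|g|=\sigma$. Use the path $\Gamma_{rg}$ for $0\le r\le1$, so that $D=\Gamma_g-I$. The matrix $H$ is similar to $\Gamma_{rg}^{-1}D$. Its largest and smallest eigenvalues are therefore $\sigma/(1+r\sigma)$ and $-\sigma/(1-r\sigma)$. Lemma 3 gives
$$\operatorname{tr}(NH)\le\frac12|\kappa|\Delta(s)\left(\frac\sigma{1+r\sigma}+\frac\sigma{1-r\sigma}\right)=\frac{\Delta(s)\,|\kappa|\,\sigma}{1-r^2\sigma^2}.\tag{14}$$

Take $x_2=(0,\dots,0,1)$ and $x_1=(x,0)$. As $x$ varies, $x_1V_g(0)$ ranges over $\mathbb C^{1\times m}\times\{0\}$. Hence we can choose $x\ne0$ so that $s_r=|ca^*|$ satisfies $s_1=\sin\alpha(z)$. At $r=0$ we have $V=I$, so $s_0=0$.

At any $r$ with $s_r>0$, multiply $x_2$ by a unimodular constant to make $ca^*$ positive. The modulus and the real part of $ca^*$ then have the same derivative at $r$, so (13) and (14) apply. The function $\Phi(s)=F(\arcsin s,k)$ has derivative $1/\Delta(s)$. Thus, whenever $0<s_r<1$,
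$$\frac d{dr}\Phi(s_r)\le\int\frac{|\kappa|\sigma}{1-r^2\sigma^2}.$$

If $s_1=0$, there is nothing to prove. Otherwise let $r_0$ be the last zero of $s_r$. Let $r_1$ be the first later point at which $s_r=1$, or $r_1=1$ if there is none. Then $s_1\le s_{r_1}$, and integration over $(r_0,r_1)$ gives
$$\Phi(s_1)\le\Phi(s_{r_1})\le\int|\kappa|\operatorname{artanh}\sigma.$$
This is (3). □

### A.3 Proof of Theorem 2 and Corollary 1

Theorem 1 shows that no other values are possible. It remains to attain them, and we may assume that $\rho$ is not almost everywhere zero.

*Step 1: a path for $m=1$.* Put $z=\lambda$ and
$$\Lambda=\begin{pmatrix}0&\kappa\\\bar\kappa&0\end{pmatrix},\qquad D=\frac{\rho}{|\kappa|}\Lambda,\qquad\Gamma_r=I+rD.$$
The coherence of $\Gamma_r$ is $r\rho\le\rho$ for $0\le r\le1$. Take $x_1=(1,0)$ and $x_2=(0,1)$, so that $a$, $c$ and $s=s_r$ are real. We claim that, until $s_r$ first reaches 1,
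$$\Phi(s_r)=\int|\kappa|\operatorname{artanh}(r\rho).\tag{15}$$

If $\lambda=0$, a constant rotation diagonalizes $\Gamma_r$, with eigenvalues $1\pm r\rho$. So $V(0)V(0)^*$ has the same eigenvectors, with eigenvalues $\exp\int\log(1\pm r\rho)$. Its correlation is $s_r=\tanh\int\operatorname{artanh}(r\rho)$, which is (15).

*Step 2: equality for $\lambda>0$.* Suppose $|s|<1$. Extend $\Lambda$ and $N$ into the disc by replacing $\kappa$ with $z/(z-\lambda)$ and $\bar\kappa$ with $1/(1-\lambda z)$. Since $\Lambda$ commutes with $\Gamma_r$, the matrix
$$V^{-1}\Lambda V=V^{-1}\Lambda\Gamma_rV^{-*}$$
is Hermitian on the circle. Both $V^{-1}\Lambda V$ and $N$ have a single simple pole, at $\lambda$. Their residues are
$$\lambda\,V(\lambda)^{-1}x_1^\top\,x_2V(\lambda)\qquad\text{and}\qquad\tfrac\lambda2(a-sc)^\top c.$$
Each residue is a nonzero real column orthogonal to $c$, multiplied by the row $c$. In dimension two they are therefore proportional. So there is a real $\gamma\ne0$ for which $V^{-1}\Lambda V-\gamma N$ has no pole. By (F2), this difference is a constant Hermitian matrix $C_0$, and its trace is zero.

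Now evaluate at $z=0$. We have $aV(0)^{-1}\propto x_1$ and $x_1\Lambda(0)=0$. Also $N(0)=\frac12(c^\top a-s\,a^\top a)$, so $aN(0)=0$. Hence $aC_0=0$. A singular traceless Hermitian $2\times2$ matrix is zero, so
$$V^{-1}\Lambda V=\gamma N.$$
Comparing eigenvalues gives $|\gamma|=2/\Delta(s)$. Since $\Lambda D=\rho|\kappa|I$,
$$\dot s=\gamma^{-1}\int\operatorname{tr}(\Lambda D\Gamma_r^{-1})=\pm\Delta(s)\int\frac{|\kappa|\rho}{1-r^2\rho^2}.$$
The derivative is continuous and nonzero, so the sign is constant while $|s|<1$. At $r=0$ we have $N=\Lambda/2$ and $H=D$, so the sign is positive. Integration proves (15).

By continuity, $s_r$ takes every value in $[0,\sin\alpha_\lambda]$ in case (a), with $s_1=\sin\alpha_\lambda$. In case (b) it takes every value in $[0,1]$. Since $V(0)$ is lower triangular with positive diagonal, $a=(1,0)$. Thus $c=(s_r,\pm\sqrt{1-s_r^2})$.

*Step 3: all directions.* For general $m$ and a unit row $x\in\mathbb R^{1\times m}$, use the $2\times2$ factor above to form
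$$V^x=\begin{pmatrix}V_{11}\,x^\top x+I-x^\top x&V_{12}\,x^\top\\V_{21}\,x&V_{22}\end{pmatrix}.$$
This is an invertible filter with $V^x_{12}(0)=0$. It factors $\Gamma_g$ for $g=r\rho(\bar\kappa/|\kappa|)x$, which is (6) when $r=1$. By Lemma 1, $A=V^x\Pi$ is compatible. The last row of $V^x(\lambda)$ is proportional to $(s_rx,\pm\sqrt{1-s_r^2})$. As $r$ and $x$ vary, these rows span all the lines asserted in (a), and all real lines in case (b). This proves Theorem 2.

For Corollary 1, formula (5) shows that $\xi=b(\lambda)T_1(\lambda)$ exactly when
$$\Pi_{21}T_1+\xi\Pi_{22}=-y\,(\Pi_{11}T_1+\xi\Pi_{12}).$$
This has a solution with $|y|\le\tau$ if and only if (7) holds. The denominator in (5) does not vanish on this ball, so the image of the ball is a compact interval. □

### A.4 Proof of Theorem 3

We may assume that the $w_j$ are not all zero. It suffices to treat the maximum.

*Step 1: existence.* For $g\in\mathcal G$, the operator norms on the circle satisfy
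$$\|V_g\|^2\le1+\rho,\qquad\|V_g^{-1}\|^2\le(1-\rho)^{-1}.$$
Take a maximizing sequence. Along a subsequence, the factors and their inverses converge weak-$*$ on the circle and locally uniformly in the disc. The limits $V$ and $V^{-1}$ satisfy the same bounds, and $V_{12}(0)=0$. Thus $(1-\rho)I\le VV^*\le(1+\rho)I$, and (F3) shows that $V\Pi$ is compatible.

Taylor coefficients converge, and the limit has $A_{22}(0)\ne0$, so it attains the maximum. By Lemma 1, the maximizer can be taken to be $V=V_g$ with $g\in\mathcal G$. By Lemma 2, $\theta$ is continuous along segments in $\mathcal G$, so its range is an interval.

*Step 2: the gradient.* Move from $g$ toward any $g'\in\mathcal G$, so that $D=\Gamma_{g'}-\Gamma_g$. Put $U=\dot VV^{-1}=VYV^{-1}$. Then $\dot A=UA$, and differentiating $b=-A_{21}/A_{22}$ gives
$$\dot b=-U_{21}(A_{11}+A_{12}b)/A_{22}.$$
The matrix multiplying $U_{21}$ is invertible at $z=0$. Hence there are real columns $q_0,\dots,q_h$, not all zero and not depending on $g'$, such that
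$$\dot\theta=\int U_{21}Q,\qquad Q(z)=\sum_{j=0}^hq_jz^{-j}.$$

Let $\hat Q$ be the $n\times n$ matrix whose $(1,2)$ block is $Q$ and whose other blocks are zero. Let $N$ now denote the Hermitian-valued trigonometric polynomial for which $N-V^{-1}\hat QV$ is analytic in the disc and strictly lower triangular at $0$. These conditions determine its negative coefficients and the upper triangle of its constant coefficient, and symmetry determines the rest. All its coefficients are real. Since $Y(0)$ is lower triangular,
$$\dot\theta=\int\operatorname{tr}(YV^{-1}\hat QV)=\int\operatorname{tr}(YN)=\frac12\int\operatorname{tr}(HN)=\int\operatorname{Re}\{(g'-g)\Lambda_{21}^*\},$$
where $\Lambda=V^{-*}NV^{-1}$ is Hermitian.

Optimality requires $\dot\theta\le0$ for every $g'\in\mathcal G$. Take $g'=\rho\Lambda_{21}/|\Lambda_{21}|$ where $\Lambda_{21}\ne0$, and $g'=0$ elsewhere. The Cauchy–Schwarz inequality then forces
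$$g=\rho\,\Lambda_{21}/|\Lambda_{21}|\quad\text{wherever }\Lambda_{21}\ne0.\tag{16}$$

*Step 3: the phase is polynomial.* This step is in the spirit of the stationary discs of Lempert (1981). Put
$$P=\Gamma_g\Lambda=VNV^{-1}=\hat Q+P',$$
where $P'$ is bounded and analytic, and $P'(0)$ is strictly lower triangular. By (16), the blocks
$$P_{11}=\Lambda_{11}+g^*\Lambda_{21},\qquad P_{22}=g\Lambda_{12}+\Lambda_{22}$$
are Hermitian on the circle. They are also analytic, so they are constant by (F2). Being both Hermitian and strictly lower triangular, they vanish.

Substituting $\Lambda_{11}=-g^*\Lambda_{21}$ and $\Lambda_{22}=-g\Lambda_{12}$, and using (16) again, gives
$$P_{21}=(1-|g|^2)\Lambda_{21},\qquad P_{12}=(1-|g|^2)\Lambda_{12}=P_{21}^*.$$
Since $P_{21}$ is analytic, $P_{12}$ has no positive powers. But $P_{12}=Q+P'_{12}$ with $P'_{12}(0)=0$, so $P_{12}=Q$. Therefore $P_{21}=\sum_jq_j^\top\zeta^j$. This is a nonzero polynomial $p$ of degree at most $h$, and it vanishes at only finitely many points. Now (16) gives (10). □

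### A.5 Proof of Theorem 4

(a) By Wiener's lemma, $\Psi$ also has summable coefficients. Let $\varepsilon=(0,\dots,0,1)$, and fix $\beta\in\mathbb R^{1\times m}$. Choose a unit row $w$ proportional to $(-\beta,1)\Psi(1)$, with its sign chosen so that $w\Pi(1)\varepsilon^\top$ has the sign of $\Pi_{22}(1)$.

The rows $\varepsilon$ and $w$ then lie in a common open half-space, on which the functional $v\mapsto v\Pi(1)\varepsilon^\top$ does not vanish. Let $B$ be a real skew-symmetric matrix generating the rotation along the shorter arc from $\varepsilon$ to $w$. Then
$$\varepsilon e^B=w,\qquad\varepsilon e^{xB}\Pi(1)\varepsilon^\top\ne0\quad(0\le x\le1).\tag{17}$$

For small $\eta>0$, put
$$f_\eta(z)=1-(1-z)^\eta,\qquad V=e^{f_\eta B},\qquad A=V\Pi.$$
The function $f_\eta$ has summable coefficients, with $f_\eta(0)=0$ and $f_\eta(1)=1$. As $\eta\to0$, its distance from $[0,1]$ tends to zero uniformly on the closed disc. Also $f_\eta\to0$ uniformly outside any neighborhood of $z=1$.

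We have $V(0)=I$, and $VV^*=\exp(2i\operatorname{Im}f_\eta\,B)\to I$ uniformly. So the model is compatible for small $\eta$.

Suppose that $A_{22}$ had zeros $z_\eta$ in the closed disc along a sequence $\eta\to0$. Pass to a subsequence with $z_\eta\to z_*$ and $f_\eta(z_\eta)\to x_*\in[0,1]$. Then $\varepsilon e^{x_*B}\Pi(z_*)\varepsilon^\top=0$. If $z_*=1$, this contradicts (17). If $z_*\ne1$, then $x_*=0$ and $\Pi_{22}(z_*)=0$, which is also impossible.

Thus $A_{22}$ has no zero for small $\eta$, and $b$ is summable by Wiener's lemma. Finally, $A_2(1)=w\Pi(1)\propto(-\beta,1)$, so $\sum_jb_j=\beta$.

(b) We have $F(\alpha,k)\ge\alpha$ and $|1-\lambda\zeta|\ge\sqrt\lambda\,|1-\zeta|$. Apply Theorem 1 at $z=\lambda$ and let $\lambda\uparrow1$. □

### A.6 Proof of Theorem 5

The argument uses the classical link between Hankel operators and canonical correlations (Jewell and Bloomfield, 1983).

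Let $d$ be the canonical factor of the spectral density of $W_2-b(L)W_1$. The pair $(W_1,e)$ is obtained from $W$ by the invertible filter
$$U=\begin{pmatrix}I&0\\-b/d&1/d\end{pmatrix}.$$
A model has effect filter $b$ exactly when $AU^{-1}$ is block upper triangular. Its diagonal blocks are then invertible filters, and by (A2) its upper right block vanishes at $0$.

Filtering each error by an invertible filter does not change the coherence. Hence the possible coherences are exactly those between $W_1-f(L)e$ and $e$, as $f$ ranges over column filters with $f(0)=0$.

Regress $W_1$ on all leads and lags of $e$:
$$W_1=\phi(L)e+\Theta(L)\nu.$$
Here $\phi$ is bounded and two-sided, $\Theta$ is an invertible filter, and $\nu$ is unit white noise uncorrelated with $e$. The coherence associated with $f$ satisfies
$$\frac{\sigma^2}{1-\sigma^2}=|\Theta^{-1}(\phi-f)|^2.$$
By (F4), the least possible supremum of the right side is $\|\mathcal H\|^2$, where $\mathcal Hp=P_{\le0}(p\,\Theta^{-1}\phi)$. The minimizing $f$ may be taken to have real coefficients, by averaging it with $\overline{f(\bar z)}$.

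The second space in (11) is also spanned by $\{W_{1t}:t\le0\}$ and $\{e_t:t<0\}$. Its elements are therefore
$$p(L)\nu_0+(p\,\Theta^{-1}\phi+zq)(L)\,e_0,\qquad p,q\in H^2.$$
The projection of such an element on the span of $\{e_t:t\ge0\}$ has norm $\|\mathcal Hp\|$. Its variance, minimized over $q$, is $\|p\|^2+\|\mathcal Hp\|^2$. Thus
$$\rho^*(b)^2=\frac{\|\mathcal H\|^2}{1+\|\mathcal H\|^2},$$
which is the least possible value of $\sup\sigma^2$. □

For the examples mentioned in Section 2.5, take $b=0$, $W_{2t}=e_t$, and
$$W_{1t}=\nu_t+h^{-3/4}(e_t+\dots+e_{t+h-1}).$$
Then $1-e^{-G}\le\|\mathcal H^*1\|^2=h^{-1/2}$. On the other hand, $p=1+z+\dots+z^{h-1}$ gives $\|\mathcal H\|^2\ge h^{1/2}/3$. So $G\to0$ and $\rho^*(0)\to1$ as $h\to\infty$.
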